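\documentclass[12pt,reqno]{amsart}
\usepackage[scale=0.82]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[Branching with collisions: a short proof of the first passage formula]{Continuous-state branching processes with collisions:\\ a short proof of the first passage formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foucart and Vidmar expressed the Laplace transforms of the downward passage times of a non-explosive continuous-state branching process with collisions (CBC) through the increasing solution of a second-order differential equation. We give a short proof of their theorem. It consists in differentiating one nonnegative function and applying Fubini's theorem to Dynkin's formula for exponentials. The same derivative classifies the attracting boundaries without any time change, and the passage formula extends to explosive CBCs. We also include a direct proof that Laplace duality with a diffusion characterizes CBCs.
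\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A CBC, introduced by Foucart and Vidmar \cite{FV}, models a population in which individuals reproduce and pairs of individuals collide. Collisions destroy the branching property. Nevertheless, the main theorem of \cite{FV} on first passage times reduces their laws to a linear ordinary differential equation. Our purpose is to prove that theorem in a few lines. Numbered references to \cite{FV} are to its arXiv version of July 2022.

\subsection{A stochastic equation}
Branching and collisions are described by
\begin{align}
\Psi(v)&=\frac{\sigma^2}{2}v^2-bv+\int_0^\infty\big(e^{-vr}-1+vr\mathbf 1_{\{r\le1\}}\big)\pi(\dd r),\label{Psi}\\
\Sigma(v)&=\frac{\rho^2}{2}v^2+\frac c2v+\int_0^\infty\big(e^{-vr}-1+vr\big)\eta(\dd r),\qquad v\ge0.\label{Sigma}
\end{align}
Here $b\in\mathbb R$, $\sigma,\rho,c\ge0$, the integrals $\int(1\wedge r^2)\pi(\dd r)$ and $\int(r\wedge r^2)\eta(\dd r)$ are finite, and $\Sigma\ne0$. The $\mathrm{CBC}(\Sigma,\Psi)$ is the minimal solution of
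\begin{equation}\label{SDE}
\begin{split}
Z_t=z&+\sigma\int_0^t\sqrt{Z_u}\,\dd B_u+b\int_0^tZ_u\,\dd u+\int_0^t\!\int_0^{Z_{u-}}\!\!\int_0^1r\,\dd\bar N+\int_0^t\!\int_0^{Z_{u-}}\!\!\int_1^\infty r\,\dd N\\
&+\rho\int_0^tZ_u\,\dd B'_u-\frac c2\int_0^tZ_u^2\,\dd u+\int_0^t\!\int_{(0,Z_{u-}]^2}\int_0^\infty r\,\dd\bar M.
\end{split}
\end{equation}
The Brownian motions $B,B'$ and the Poisson measures $N,M$ are independent. The intensities of $N$ and $M$ are $\dd u\,\dd x\,\pi(\dd r)$ and $\dd u\,\dd x_1\dd x_2\,\eta(\dd r)$, and a bar denotes compensation. Existence and uniqueness follow from \cite[Proposition 1]{PP}, see \cite[Theorem 2.1]{FV}, and we take the process as given. It is a c\`adl\`ag $[0,\infty]$-valued Markov process without negative jumps. We write $\PP_z$ for its law and put
\[
\zeta_a^-=\inf\{t:Z_t\le a\},\qquad \zeta_n^+=\inf\{t:Z_t\ge n\},\qquad \zeta_\infty=\lim_{n\to\infty}\zeta_n^+.
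\]
The process does not jump to $\infty$, and it stays at $\infty$ from the explosion time $\zeta_\infty$ on.

\subsection{Highlights}
On exponentials the generator of $Z$ acts by $\mathscr L_ye^{-vy}=q(y,v)e^{-vy}$, where
\[
q(y,v):=y^2\Sigma(v)+y\Psi(v).
\]
If $h$ solves
\begin{equation}\label{ODE}
(\Sigma h')'+\Psi h'=\theta h\quad\text{on }(0,\infty),
\end{equation}
then the product rule gives
\begin{equation}\label{key}
W_y(v):=e^{-yv}\big(y\Sigma(v)h'(v)+\theta h(v)\big)
\quad\Longrightarrow\quad
-W_y'(v)=\big(q(y,v)-\theta\big)e^{-yv}h'(v).
\end{equation}
Let $h$ be nonnegative and nondecreasing. At the relevant levels $y$, the function $W_y$ is then nonnegative and eventually nonincreasing, so it is bounded near $\infty$. This shows that the Laplace transform of $h$ converges. Integrating \eqref{key} shows that this transform gives the required invariant function of $Z$.

In \cite[Lemmas 5.4--5.6]{FV} these two facts are obtained separately. The generator is applied to the transform under the integral sign, followed by an integration by parts. Convergence is proved by comparing an integro-differential inequality with an auxiliary second-order equation. Identity \eqref{key} replaces both arguments, and It\^o's formula is needed only for exponentials.

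\subsection{Literature overview}
The three theorems below are due to Foucart and Vidmar \cite{FV}. From their work we also take the idea of superposing exponentials against $\dd h$, and the use of $\int_{0+}\dd v/\Sigma(v)=\infty$ to remove the boundary term at $0$. Identity \eqref{key} is an instance of the classical Lagrange identity for an operator and its adjoint. Our contribution is to use its sign and to apply it inside Dynkin's formula.

Earlier, Lambert \cite{La} and Leman and Pardo \cite{LP} treated logistic processes through Riccati equations, and Foucart \cite{F} studied them by Laplace duality. The classification of attracting boundaries in \cite{FV} rests on a Lamperti time change and on results of Duhalde, Foucart and Ma \cite{DFM} and Vidmar \cite{V} for branching with immigration or migration. We use none of these. Completely monotone first passage transforms are studied in \cite{Vcm}.

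A general theory of Laplace duality, including the passage from invariant measures to invariant functions, is developed in \cite{FV2}; see \cite{FR} for a recent application. The paper \cite{FV2} also proves a Courr\`ege form on exponentials and recovers the characterization of CBCs. We do not claim that our proof of the characterization, which adapts Courr\`ege's maximum principle method \cite{C}, improves on that one.

\subsection{Article structure}
Section \ref{sec:results} states the results. Section \ref{sec:passage} contains the whole proof of the main theorem. Sections \ref{sec:attraction} and \ref{sec:duality} treat the attracting boundaries and the characterization. The results of \cite{FV} on extinction, stationary laws and duality of semigroups are not revisited.

\section{Main results}\label{sec:results}

\subsection{First properties}
The functions $\Sigma$ and $\Psi$ are continuous and convex, vanish at $0$, and are smooth on $(0,\infty)$. Moreover $\Sigma>0$ on $(0,\infty)$, and both $\Sigma(v)/v$ and $\Psi(v)/v$ are nondecreasing. We have
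\begin{equation}\label{facts}
\Sigma(v)+|\Psi(v)|\le C(1+v^2),\qquad \Sigma(v)\uparrow\infty\ \text{ as }v\uparrow\infty,\qquad \int_{0+}\frac{\dd v}{\Sigma(v)}=\infty.
\end{equation}
Put
\[
z^*:=\max\Big(0,\limsup_{v\to\infty}\frac{-\Psi(v)}{\Sigma(v)}\Big)<\infty,
\qquad
s(v):=\frac1{\Sigma(v)}\exp\Big(-\int_1^v\frac{\Psi(u)}{\Sigma(u)}\dd u\Big).
\]
For $y>z^*$ we have $q(y,v)\to\infty$ as $v\to\infty$.

For every bounded stopping time $T$ and all $v,\theta\ge0$, Dynkin's formula reads
\begin{equation}\label{Dynkin}
\EE_z\big[e^{-\theta T}e^{-vZ_T}\big]-e^{-vz}=\EE_z\int_0^Te^{-\theta t}\big(q(Z_t,v)-\theta\big)e^{-vZ_t}\,\dd t.
\end{equation}
For $v=0$ this is trivial, with $e^{-vZ}$ read as $1$ and $q$ as $0$. For $v>0$, the functions $e^{-vy}$ and $q(y,v)e^{-vy}$ are bounded in $y$, and we set them to $0$ at $y=\infty$. Then \eqref{Dynkin} follows from It\^o's formula for \eqref{SDE} up to $\zeta_n^+$, on letting $n\to\infty$.

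\subsection{First passage times}
The main theorem is \cite[Theorem 2.8]{FV}.

\begin{theorem}\label{thm:main}
Suppose that $Z$ does not explode, and let $\theta>0$. Equation \eqref{ODE} has a nonzero, nonnegative, nondecreasing solution $h_\theta\in C^2((0,\infty))$, unique up to a positive factor. The function
\[
f_\theta(y):=y\int_0^\infty e^{-yv}h_\theta(v)\,\dd v
\]
is finite for $y>z^*$, and
\begin{equation}\label{LT}
\EE_z\big[e^{-\theta\zeta_a^-}\big]=\frac{f_\theta(z)}{f_\theta(a)},\qquad z^*<a\le z<\infty.
\end{equation}
\end{theorem}

Let $S(\dd v):=s(v)\dd v$ on $(0,\infty)$, and let $S_Z(y):=\int e^{-yv}S(\dd v)$. If explosion is allowed, one only has to choose the right solution.

\begin{corollary}\label{cor:explosive}
If $S(0,1]=\infty$, then $Z$ does not explode from any $z>z^*$. If $S(0,1]<\infty$, then \eqref{ODE} has a nonzero nondecreasing solution with $h_\theta(0+)=0$, and \eqref{LT} holds for this solution whether or not $Z$ explodes.
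\end{corollary}

\subsection{Attracting boundaries}
The next statement is \cite[Theorem 2.3]{FV}. The arbitrary base point used there is taken to be $1$, which changes $S$ only by a constant factor. Limits of $Z$ are as $t\to\infty$.

\begin{theorem}\label{thm:attraction}
Let $z^*<a<z<\infty$. Under $\PP_z$ the following hold.
\begin{enumerate}[(i)]
\item If $S(0,1]=\infty$, then $\zeta_a^-<\zeta_\infty$ a.s.
\item If $S(0,1]<\infty$, then $\PP_z(\zeta_a^-<\zeta_\infty)=S_Z(z)/S_Z(a)\in(0,1)$.
\item $\PP_z(Z\to\infty)>0$ if and only if $S(0,1]<\infty$. This probability is $1$ if and only if, in addition, $S(1,\infty)=\infty$.
\item Let $\Psi\ne0$. Then $\PP_z(Z\to0)>0$ if and only if $S(1,\infty)<\infty$. This probability is $1$ if and only if, in addition, $S(0,1]=\infty$. If $S$ is finite, then
\[
\PP_z(Z\to0)=1-\PP_z(Z\to\infty)=S_Z(z)/S_Z(0)\in(0,1).
\]
\item If $\Psi=0$, then $Z\to0$ a.s.
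\end{enumerate}
\end{theorem}

\subsection{Laplace duality}
In the last statement, which is \cite[Theorem 2.21]{FV}, we drop the standing assumptions on $Z$, $\Sigma$ and $\Psi$. Let $\mathcal S$ be the space of sums of a constant and a Schwartz function on $[0,\infty)$, extended to $\infty$ by continuity. Write $\mathrm L^\Psi$ for the L\'evy generator with Laplace exponent $\Psi$.

\begin{theorem}\label{thm:duality}
Let $Z$ be a possibly explosive Feller process on $[0,\infty)$, without negative jumps and absorbed at $0$. Suppose that its pointwise generator $\mathscr L$ is defined on $\mathcal S$ and maps $\mathcal S$ into $C_0([0,\infty))$. Suppose also that
\begin{equation}\label{dual}
\mathscr L_ze^{-xz}=\big(z^2\Sigma(x)+z\Psi(x)\big)e^{-xz},\qquad x,z\ge0,
\end{equation}
for real functions $\Psi$ and $\Sigma\ge0$, $\Sigma\neq0$, both continuous at $0$. Then $\Psi$ and $\Sigma$ have the forms \eqref{Psi} and \eqref{Sigma}, and $\mathscr Lf(z)=z^2\mathrm L^\Sigma f(z)+z\mathrm L^\Psi f(z)$ for all $f\in\mathcal S$.
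\end{theorem}

\section{Study of the first passage times: proof of Theorem \ref{thm:main}}\label{sec:passage}

Let $\theta\ge0$, and let $h$ be any nonzero, nonnegative, nondecreasing solution of \eqref{ODE}. It is the distribution function of the measure $\mu:=h(0+)\delta_0+h'(v)\dd v$ on $[0,\infty)$. By Tonelli's theorem,
\[
f(y):=y\int_0^\infty e^{-yv}h(v)\,\dd v=\int e^{-yv}\mu(\dd v),\qquad y>0.
\]
In particular $f$ is positive and nonincreasing.

\begin{lemma}\label{lem:key}
For every $y>z^*$,
\[
\int(1+v^2)e^{-yv}\mu(\dd v)<\infty\qquad\text{and}\qquad\int\big(q(y,v)-\theta\big)e^{-yv}\mu(\dd v)=0.
\]
\end{lemma}

\begin{proof}
Consider $W_y\ge0$ from \eqref{key}. By \eqref{ODE},
\[
W_y'=e^{-yv}\big[y(\theta h-\Psi h')+\theta h'-y(y\Sigma h'+\theta h)\big]=-\big(q(y,v)-\theta\big)e^{-yv}h'.
\]
Take $w\in(z^*,y)$. Since $q(w,v)\to\infty$, the function $W_w$ is eventually nonincreasing. Hence $w\Sigma h'+\theta h=O(e^{wv})$ as $v\to\infty$. This gives $W_y(\infty)=0$ and $h'=O(e^{wv})$, and so proves the first assertion.

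Near $0$ the function $h'$ is integrable and $1/\Sigma$ is not. So $\Sigma h'\to0$ along some sequence decreasing to $0$, and $W_y\to\theta h(0+)$ along that sequence. Integrating $-W_y'$ yields
\[
\int_0^\infty\big(q(y,v)-\theta\big)e^{-yv}h'(v)\,\dd v=\theta h(0+).
\]
The atom of $\mu$ contributes $-\theta h(0+)$, because $q(y,0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The formula.} Let $z^*<a\le z<n$ and $T_n:=\zeta_a^-\wedge\zeta_n^+\wedge n$. Integrate \eqref{Dynkin}, with $T=T_n$, against $\mu(\dd v)$. Before $T_n$ the process lies in $[a,n]$, so the integrand on the right is bounded by a constant times $(1+v^2)e^{-av}$. By Lemma \ref{lem:key}, Fubini's theorem applies and the right-hand side vanishes. Thus
\begin{equation}\label{stopped}
f(z)=\EE_z\big[e^{-\theta T_n}f(Z_{T_n})\big].
\end{equation}
As there are no negative jumps, $f(Z_{T_n})\le f(a)<\infty$. On $\{\zeta_a^-<\infty\}$ we have $T_n=\zeta_a^-$ and $Z_{T_n}=a$ for all large $n$. On the complement, $T_n\to\zeta_\infty=\infty$. For $\theta>0$, bounded convergence gives $f(z)=f(a)\EE_z[e^{-\theta\zeta_a^-}]$, which is \eqref{LT}.

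\emph{Uniqueness.} The formula holds for every admissible $h$. Any two of them therefore have proportional Laplace transforms on $(z^*,\infty)$, and so are proportional.

\emph{Existence.} This is classical \cite[Chapter II]{M}, and we recall the argument. Equation \eqref{ODE} can be written $(h'/s)'=\theta h/(\Sigma s)$. For $\varepsilon\in(0,1)$ take a solution $h^\varepsilon$ with $h^\varepsilon(\varepsilon)=0<(h^\varepsilon)'(\varepsilon)$. The ratio $(h^\varepsilon)'/s$ increases as long as $h^\varepsilon>0$, so $h^\varepsilon$ and $(h^\varepsilon)'$ are positive on $(\varepsilon,\infty)$. Normalize by $h^\varepsilon(1)+(h^\varepsilon)'(1)=1$. Along some sequence $\varepsilon\downarrow0$ the Cauchy data at $1$ converge, and hence so do the solutions. The limit is a nonzero, nonnegative, nondecreasing solution.
\end{proof}

\section{Attraction to the boundaries: proof of Theorem \ref{thm:attraction}}\label{sec:attraction}

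We now use \eqref{key} with $\theta=0$ and $h'=s$, so that $W_y(v)=ye^{-yv}\Sigma(v)s(v)$. For $0<\alpha<\beta\le\infty$ put $F_{\alpha,\beta}(y):=\int_\alpha^\beta e^{-yv}S(\dd v)$, and write $F_\alpha:=F_{\alpha,\infty}$. Integrating \eqref{Dynkin} against $S$ gives, for $\beta<\infty$ and every bounded stopping time $T$,
\begin{equation}\label{flux}
\EE_z[F_{\alpha,\beta}(Z_T)]-F_{\alpha,\beta}(z)=\EE_z\int_0^T\big(W_{Z_t}(\alpha)-W_{Z_t}(\beta)\big)\dd t.
\end{equation}
By the definition of $s$, we have $\Sigma(v)s(v)=O(e^{wv})$ at infinity for each $w>z^*$. In particular $F_\alpha<\infty$ on $(z^*,\infty)$. We shall also use that
\begin{equation}\label{zstar}
z^*>0\quad\Longrightarrow\quad F_1(z^*)=\infty.
\end{equation}
Indeed, if $z^*>0$ then $\Sigma(v)/v$ increases to a finite limit $D$, and $-\Psi(v)/v$ decreases to $z^*D$. Hence $-\Psi\ge z^*\Sigma$, and $e^{-z^*v}s(v)\ge e^{-z^*}/(Dv)$ for $v\ge1$.

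\smallskip
\emph{Step 1: $Z\to\infty$ a.s.\ on $\{\zeta_a^-=\infty\}$.} Choose $v$ with $q(a,v)\ge1$. Then $q(y,v)\ge1$ for all $y\ge a$. By \eqref{Dynkin}, $\exp(-vZ_{t\wedge\zeta_a^-})$ is a bounded submartingale and $\EE_z\int_0^{\zeta_a^-}e^{-vZ_t}\dd t\le1$. The submartingale converges, and on $\{\zeta_a^-=\infty\}$ its limit must be $0$.

\smallskip
\emph{Step 2: parts (i) and (ii).} Put $p:=\PP_z(\zeta_a^-<\infty)=\PP_z(\zeta_a^-<\zeta_\infty)$. If $S(0,1]<\infty$, apply \eqref{stopped} with $\theta=0$ and $h(v)=S(0,v]$. Here $f=S_Z$ vanishes at $\infty$, so Step 1 gives $S_Z(z)=pS_Z(a)$.

If $S(0,1]=\infty$, take $T=T_n$ in \eqref{flux} and let $\beta\to\infty$. Since $W_y(\beta)\to0$ uniformly in $y\in[a,n]$, we get $\EE_z[F_\alpha(Z_{T_n})]\ge F_\alpha(z)$. By Step 1, for any $\delta>\alpha$,
\[
p\ge\frac{F_\alpha(z)}{F_\alpha(a)}\ge\frac{e^{-z\delta}S(\alpha,\delta]}{S(\alpha,\delta]+F_\delta(a)}.
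\]
Letting $\alpha\downarrow0$ and then $\delta\downarrow0$ gives $p=1$.

\smallskip
\emph{Step 3: convergence to $\infty$.} On $\{Z\to\infty\}$ there is a rational time at which $Z$ is finite and from which it stays above $a$. If $S(0,1]=\infty$, then (i) and the Markov property give $\PP_z(Z\to\infty)=0$. If $S(0,1]<\infty$, then Step 1 and (ii), with $a\downarrow z^*$, give
\begin{equation}\label{toinfty}
\PP_z(Z\to\infty)\ge1-S_Z(z)/S_Z(z^*)>0.
\end{equation}
If moreover $S(1,\infty)=\infty$, then $S_Z(z^*)=\infty$. This is clear for $z^*=0$ and follows from \eqref{zstar} otherwise. In that case $Z\to\infty$ a.s.

\smallskip
\emph{Step 4: the case $S(1,\infty)<\infty$.} Here $z^*=0$ by \eqref{zstar}. For $\beta\ge1$ we have $\sup_yW_y(\beta)\le2C\beta s(\beta)$ by \eqref{facts}. Since $s$ is integrable at infinity, this bound tends to $0$ along some sequence $\beta\to\infty$. By \eqref{flux}, $F_\alpha(Z)$ is then a bounded submartingale, and $\EE_z\int_0^\infty Z_te^{-\alpha Z_t}\dd t<\infty$.

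As $F_\alpha$ is continuous and strictly decreasing on $[0,\infty]$, the process $Z$ converges a.s. The integral bound forces the limit to be $0$ or $\infty$. If $S(0,1]=\infty$, the limit is $0$ by Step 3. Otherwise, let $\alpha\downarrow0$ in the submartingale inequality $F_\alpha(0)\PP_z(Z\to0)\ge F_\alpha(z)$. This gives $\PP_z(Z\to0)\ge S_Z(z)/S_Z(0)$. Together with \eqref{toinfty}, both bounds must be equalities.

\smallskip
\emph{Step 5: if $S(1,\infty)=\infty$ and $\Psi\ne0$, then $\PP_z(Z\to0)=0$.} There is a $v$ with $\Psi(v)<0$. Otherwise $\Psi\ge1$ eventually, and $s\le\Psi s=-(\Sigma s)'$ would be integrable at infinity. Choose $\delta,\kappa>0$ with $q(y,v)e^{-vy}\le-\kappa y$ for $y\le\delta$. For $y\in(0,\delta)$, \eqref{Dynkin} gives $\EE_y\int_0^{\zeta_\delta^+}Z_t\,\dd t\le1/\kappa$. Now use \eqref{flux} with $\alpha=1$ and $T=t\wedge\zeta_\delta^+$, and let $t\to\infty$. Since $W_x(1)\le x$, we obtain
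\[
S(1,\beta]\;\PP_y(\zeta_\delta^+=\infty,\ Z\to0)\le F_{1,\beta}(y)+1/\kappa.
\]
As $\beta\to\infty$, we have $S(1,\beta]\to\infty$ and the right-hand side is $o(S(1,\beta])$. The probability is therefore $0$. On $\{Z\to0\}$, the absence of negative jumps provides a rational time at which $Z$ is positive and from which it stays below $\delta$. The Markov property concludes. Steps 3--5 prove (iii) and (iv).

\smallskip
\emph{Step 6: part (v).} If $\Psi=0$, then \eqref{Dynkin} shows that $e^{-Z}$ is a bounded submartingale and that $\EE_z\int_0^\infty Z_t^2e^{-Z_t}\dd t<\infty$. So $Z$ tends to $0$ or $\infty$. Since $S(0,1]=\int_0^1\dd v/\Sigma(v)=\infty$, Step 3 excludes $\infty$. \qed

\begin{proof}[Proof of Corollary \ref{cor:explosive}]
The first assertion follows from Theorem \ref{thm:attraction}(iii). Let $S(0,1]<\infty$, and recall the solutions $h^\varepsilon$ of Section \ref{sec:passage}. Since $(h^\varepsilon)'/s$ increases on $[\varepsilon,1]$, we have $h^\varepsilon(v)\le S(0,v]/s(1)$ there. Their limit thus satisfies $h(0+)=0$, that is, $f(\infty)=0$. On $\{\zeta_a^-=\infty,\ \zeta_\infty<\infty\}$ we then have $f(Z_{T_n})\to0$, so \eqref{stopped} again yields \eqref{LT}.
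\end{proof}

\section{Characterizing CBCs: proof of Theorem \ref{thm:duality}}\label{sec:duality}

We use a standard fact on Feller semigroups \cite[Theorem 1.33]{BSW}: if $f\in C_0$ and its pointwise generator exists and belongs to $C_0$, then $f$ is in the domain of the strong generator. Dynkin's formula therefore holds for every $f\in\mathcal S$.

Fix $z>0$ and let $\delta\in(0,z)$. Apply Dynkin's formula at $t\wedge\zeta_{z-\delta}^-$, divide by $t$ and let $t\downarrow0$. Since $Z$ has no negative jumps, we obtain
\begin{equation}\label{maxprinciple}
f\in\mathcal S,\quad f(z)=0,\quad f\ge0\text{ on }[z-\delta,\infty)\qquad\Longrightarrow\qquad\mathscr Lf(z)\ge0.
\end{equation}
Put $\gamma(r):=1-e^{-r}$ and $g:=\gamma(\cdot-z)\in\mathcal S$. For $f\in\mathcal S$ define
\[
G_f(r):=\frac{f(z+r)-f(z)-f'(z)\gamma(r)}{\gamma(r)^2},\qquad\Lambda(f):=\mathscr Lf(z)-f'(z)\mathscr Lg(z).
\]
The function $G_f$ is continuous on $(-z,\infty]$, with $G_f(0)=\frac12(f''(z)+f'(z))$.

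If $G_f\ge0$ on $[0,\infty]$, then \eqref{maxprinciple} applies to $f-f(z)-f'(z)g+\varepsilon g^2$ for every $\varepsilon>0$, with $\delta$ small enough. Hence $\Lambda(f)\ge0$. So $G_f\mapsto\Lambda(f)$ is a well-defined positive linear functional on a subspace of $C([0,\infty])$. This subspace contains $G_{g^k}=\gamma^{k-2}$ for all $k\ge2$, so it contains $1$ and is dense. By the Riesz representation theorem there is a finite measure $m_z$ on $[0,\infty]$ with
\[
\Lambda(f)=\int G_f\,\dd m_z,\qquad f\in\mathcal S.
\]

Expand $g^k$ into exponentials and use \eqref{dual}. This gives $\mathscr Lg(z)=-z^2\Sigma(1)-z\Psi(1)$, and shows that each moment $\int\gamma^{k-2}\dd m_z$ is a linear combination of $z^2$ and $z$. These moments determine a finite signed measure on $[0,\infty]$. Therefore
\[
m_z=z^2m+zm',\qquad\text{where } m:=\tfrac12m_2-m_1,\quad m':=2m_1-\tfrac12m_2.
\]
Letting $z\to\infty$ and $z\downarrow0$ shows that $m\ge0$ and $m'\ge0$. We have proved that
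\begin{equation}\label{form}
\mathscr Lf(z)=z^2\Big(-\Sigma(1)f'(z)+\int G_f\,\dd m\Big)+z\Big(-\Psi(1)f'(z)+\int G_f\,\dd m'\Big).
\end{equation}
Take $f(y)=e^{-xy}$ with $x>0$ and compare with \eqref{dual}. We get
\[
\Sigma(x)=\Sigma(1)x+\int_{[0,\infty]}\frac{e^{-xr}-1+x\gamma(r)}{\gamma(r)^2}\,m(\dd r),
\]
and the same formula for $\Psi$ with $m'$. By bounded convergence, $\Sigma(0+)=-m(\{\infty\})$ and $\Psi(0+)=-m'(\{\infty\})$. Since $\mathscr L1=0$, we have $\Sigma(0)=\Psi(0)=0$. By continuity at $0$, neither measure charges $\infty$.

The two brackets in \eqref{form} are thus spectrally positive L\'evy generators, with Laplace exponents $\Sigma$ and $\Psi$. Their L\'evy measures are $\eta=\gamma^{-2}m$ and $\pi=\gamma^{-2}m'$ on $(0,\infty)$, and their Gaussian coefficients are $m(\{0\})$ and $m'(\{0\})$. Finally, $\Sigma\ge0$ forces $\Sigma'(0+)\ge0$. Hence $\int_1^\infty r\,\eta(\dd r)<\infty$, and $\Sigma$ has the form \eqref{Sigma}. At $z=0$ the formula for $\mathscr L$ holds because $0$ is absorbing. \qed

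\end{document}
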